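\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\T}{^{\intercal}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\toD}{\xrightarrow{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Likelihood Ratio Test in Multivariate Linear Regression:\\
One Short Proof for All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent{\it Abstract:}
Linear hypotheses in Gaussian multivariate regression are usually tested by the
likelihood ratio test (LRT). He, Jiang, Wen and Xu showed that the test statistic,
explicitly centered and scaled, is asymptotically normal without any assumption on
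the ratios of the dimensions. The first part of this note proves their theorem, with
the same hypotheses and constants, by one Taylor expansion under an integral sign.
The proof has no cases and no subsequences, and it uses no asymptotics of the gamma
function. It also gives a rate of convergence. The second part recovers their
boundaries for the $\chi^2$ approximation and its Bartlett correction, apart from one
case in which we correct the statement. The third part obtains their power formula
from the law of large numbers.
\end{quotation}

\section{Introduction}

A multivariate linear regression explains several responses by a common set of
predictors. With $n$ observations, $m$ responses and $p$ predictors, the model is
$Y=XB+E$. Here $X$ is a fixed $n\times p$ matrix of rank $p$, the $p\times m$ matrix
$B$ is unknown, and the rows of $E$ are independent $\mathcal N(\mathbf 0,\Sigma)$
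vectors with $\Sigma$ positive definite. Given an $r\times p$ matrix $C$ of rank $r$,
one tests $H_0:CB=\mathbf 0$. Put $\hat B=(X\T X)^{-1}X\T Y$ and
\[
S_E=(Y-X\hat B)\T(Y-X\hat B),\qquad
S_X=(C\hat B)\T\{C(X\T X)^{-1}C\T\}^{-1}C\hat B .
\]
The LRT rejects for small values of $L_n=\{\det S_E/\det(S_E+S_X)\}^{n/2}$. We assume
$n>p+m$ and $p\ge r$ throughout, and $(p,m,r)$ may depend on $n$.

For fixed dimensions, the null limit of $-2\log L_n$ is $\chi^2_{mr}$. For
proportionally growing dimensions, \citet{zheng} and \citet{bai} obtained a normal
limit from random matrix theory. The main theorem of \citet{he}, restated as
Theorem~\ref{thm:main} below, removes all conditions on the ratios. It allows any one
of $m$, $r$ and $n-p-m$ to stay bounded. Their results on the failure of the $\chi^2$
approximation for growing $mr$, and on power, are deduced from it.

The exact null law of $L_n$ has been known since \citet{wilks}, so the work lies in
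estimating it. The first difficulty is uniformity, because the variance of
$n^{-1}\log L_n$ may tend to zero, to a constant or to infinity. \citet{he} pass to
subsequences, reduce to $r\ge m$, and treat three cases. They import expansions of the
multivariate gamma function from \citet{jy} and \citet{jq}, and prove four more
asymptotic lemmas. \citet{dd} argue more directly, by a central limit theorem for
independent summands, but their result is confined to the proportional regime.

The second difficulty is the centering. The exact mean is a sum of digamma values, and
it must be matched with a closed form to within a vanishing fraction of the standard
deviation. The closest later work is \citet{hq}, on testing the independence of normal
subvectors, where the case of two blocks has the same null law as here. They cover the
whole regime and show that it cannot be enlarged. Their proof goes through a series of
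preliminary lemmas and centers at the exact mean, with a separate lemma for passing to
an elementary centering.

We deal with both difficulties in one estimate. The logarithm of the characteristic
function is an integral against a positive weight $k$, which carries all the
dimension parameters. The centering and scaling of \citet{he} turn out to be
\emph{exact} linear combinations of the moments of $k$ of orders zero and one.
Expanding the rest of the integrand to first order therefore produces both constants.
Every error is bounded by the moment of order two, which is estimated in one line.

Section~\ref{sec:null} states the results under $H_0$, Section~\ref{sec:power} treats
power, and Section~\ref{sec:end} concludes. Theorems 1--4 are numbered as in the arXiv
version of \citet{he}, to which our comments refer. All proofs are in the Supplement.
The main proof is Section~\ref{app:main}, which does not depend on the other proofs
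and can be read first.

\section{Which approximation holds under the null hypothesis?}\label{sec:null}

In this section $H_0$ is true and limits are taken as $n\to\infty$. Fix any
$\alpha\in(0,1)$, and write $\chi^2_{mr}(\alpha)$ and $z_\alpha$ for the upper
$\alpha$-quantiles of $\chi^2_{mr}$ and $\mathcal N(0,1)$. The first result locates
the boundary of the classical approximation.

\begin{theorem}\label{thm:chi}
(i) If $mr\to\infty$ and $\max\{p,m,r\}/n\to0$, then
$P\{-2\log L_n>\chi^2_{mr}(\alpha)\}\to\alpha$ if and only if
$\sqrt{mr}\,(p+m/2-r/2)/n\to0$.\\
(ii) If $mr$ is bounded, the same convergence holds if and only if $p/n\to0$.
\end{theorem}

The Bartlett factor $\rho=1-(p-r/2+m/2+1/2)/n$ moves this boundary outward.

\begin{theorem}\label{thm:bart}
(i) If $mr\to\infty$ and $\max\{p,m,r\}/n\to0$, then
$P\{-2\rho\log L_n>\chi^2_{mr}(\alpha)\}\to\alpha$ if and only if
$\sqrt{mr}\,(m^2+r^2)/n^2\to0$.\\
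(ii) If $mr$ is bounded and never equals $2$, the same convergence holds if and only
if $n-p\to\infty$. If $mr=2$, then $-2\rho\log L_n$ is exactly $\chi^2_2$.
\end{theorem}

Part (ii) is stated in \citet{he} without the exception $mr=2$. The exception is
needed, since in that case the test is exact even when $n-p$ is bounded.

Part (i) of both theorems rests on the main theorem, which we state next.

\begin{theorem}\label{thm:main}
If $mr\to\infty$ and $n-p-\max\{m-r,0\}\to\infty$, then
\[
T_1:=\frac{-2\log L_n+\mu_n}{n\sigma_n}\toD\mathcal N(0,1),
\]
where
\begin{align*}
\sigma_n^2&=2\log\frac{(n+r-p-m)(n-p)}{(n-p-m)(n+r-p)},\\
\mu_n&=n\Big(n-m-p-\frac12\Big)\frac{\sigma_n^2}{2}
 +nr\log\frac{n+r-p-m}{n+r-p}+nm\log\frac{n-p}{n+r-p}.
\end{align*}
\end{theorem}

With $d=n-p-m$, the hypotheses say that the three products $mr$, $dm$ and $dr$ tend to
infinity. They enter only in the last step of the proof, to show that
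$d\sigma_n\to\infty$. The earlier steps hold for all dimensions and also give a rate.

\begin{proposition}\label{prop:rate}
Let $\Phi$ be the standard normal distribution function. There is an absolute constant
$c_0$ such that $\sup_z|P(T_1\le z)-\Phi(z)|\le c_0/(d\sigma_n)$ for all $(n,p,m,r)$.
\end{proposition}

The bound is of order $(mr)^{-1/2}$ when $m+r=O(d)$. It is of order $(\log m)^{-1/2}$
when $d$ is fixed and $m=r\to\infty$.

\begin{remark}
The exact formulas that we start from are not new. The beta product in
Lemma~\ref{lem:beta} and its proof are classical \citep{wilks,muirhead}.
Lemma~\ref{lem:cf} adds up the known L\'evy--Khintchine formulas for logarithms of beta
variables \citep[see][]{bondesson}, and the sum has the form that \citet{ostrovsky}
studies for Barnes beta distributions. \citet{dhr}, followed by \citet{ek}, use
integral formulas for $\log\Gamma$ to analyze Laguerre and Jacobi determinants in
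particular regimes. Error bounds for normal and Edgeworth approximations of Wilks'
statistic were given by \citet{uwf} and \citet{wakaki}, and for the related correlation
determinant by \citet{zhao}. Our contribution is to read $\mu_n$ and $\sigma_n^2$ as
moments of one weight, and to derive from this a single estimate for all regimes.
\end{remark}

\section{Power analysis under low-rank alternatives}\label{sec:power}

The departure from $H_0$ is measured by the matrix
\[
\Omega=\Sigma^{-1/2}(CB)\T\{C(X\T X)^{-1}C\T\}^{-1}CB\,\Sigma^{-1/2}.
\]
When its rank is fixed, the normal limit of $T_1$ is only shifted.

\begin{theorem}\label{thm:power}
Let $(p/n,m/n,r/n)\to(\rho_p,\rho_m,\rho_r)\in(0,1)^3$ with $\rho_p+\rho_m<1$, and let
$\sigma=\lim\sigma_n\in(0,\infty)$. Suppose that the nonzero eigenvalues of $\Omega/n$
are fixed numbers $\delta_1,\ldots,\delta_{m_0}$. Then
\[
P(T_1>z_\alpha)\to1-\Phi\Big(z_\alpha-\frac{\theta}{\sigma}\Big),\qquad
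\theta=\sum_{j=1}^{m_0}\log\Big(1+\frac{\delta_j}{1+\rho_r-\rho_p}\Big).
\]
\end{theorem}

\begin{remark}
\citet{he} derive this result from partial differential equations for a
hypergeometric function of matrix argument. We use only that the alternative changes
$m_0$ factors of the beta product. Their statement has an unspecified constant $A_1>0$
in place of $1/\sigma$. The value $2/\sigma$ at the end of their proof should read
$1/\sigma$.
\end{remark}

\section{Conclusions and Discussions}\label{sec:end}

One integral formula gives the normal limit of the LRT, a rate of convergence, and the
boundaries of both $\chi^2$ approximations. The argument relies on Gaussian errors
through the exact null law, and it does not address other error distributions. We have
also not treated the screening and data-splitting procedure that \citet{he} propose for
$p>n$, which concerns a different problem.

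\newpage
\begin{center}\Large\bf Supplement: Proofs\end{center}
\appendix

Sections \ref{app:chi}--\ref{app:power} prove Theorems \ref{thm:chi}--\ref{thm:power},
and Section~\ref{app:rate} proves Proposition~\ref{prop:rate}. We write
\[
d=n-p-m\ge1,\qquad W=-\frac2n\log L_n,\qquad a_n=-\frac{\mu_n}{n},
\]
so that $T_1=(W-a_n)/\sigma_n$ and $\rho n=d+(m+r-1)/2$. We also abbreviate
\[
\iint g(x):=\int_0^m\!\!\int_0^r g(d+u+v)\dd v\dd u .
\]

\section{Theorem \ref{thm:chi}}\label{app:chi}

Call a positive sequence $b=b_n$ \emph{valid} if
$P\{bW>\chi^2_{mr}(\alpha)\}\to\alpha$. Theorem~\ref{thm:chi} concerns $b=n$, and
Theorem~\ref{thm:bart} concerns $b=\rho n$. When $mr$ is bounded, the pair $(m,r)$ takes
finitely many values, so we may assume that it is fixed.

\subsection{Proof of Theorem \ref{thm:chi}}

(i) Apply Lemma~\ref{lem:large} with $b=n$. We have
$n-\rho n=p+(m-r)/2+1/2\ge(m+r)/2$, so the first condition in \eqref{eq:crit} implies
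the second. The summand $1/2$ can be dropped because $\sqrt{mr}/n\to0$.

(ii) If $p/n\to0$, then $d/n\to1$, and $b=n$ is valid by Lemma~\ref{lem:fixed}.
Conversely, let $b=n$ be valid. If $d$ were constant along a subsequence, then $W$ would
have a fixed law on $(0,\infty)$ by Lemma~\ref{lem:beta}, and the rejection probability
would tend to $1$ along it. Hence $d\to\infty$. Lemma~\ref{lem:fixed} now gives
$n/d\to1$, that is, $p/n\to0$. \qed

\subsection{Lemmas for Theorems \ref{thm:chi} and \ref{thm:bart}}

\begin{lemma}\label{lem:large}
Let $mr\to\infty$, $\max\{p,m,r\}/n\to0$ and $\rho n\le b\le n$. Then $b$ is valid if
and only if
\begin{equation}\label{eq:crit}
\sqrt{mr}\,\frac{b-\rho n}{n}\to0\qquad\text{and}\qquad
\sqrt{mr}\,\frac{m^2+r^2}{n^2}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Here $b\sim n$, and $x\sim n$ uniformly for $d\le x\le d+m+r$. Thus
$\sigma_n\sim\sqrt{2mr}/n$ by \eqref{eq:moments}. Since
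$\chi^2_{mr}(\alpha)=mr+\sqrt{2mr}\,\{z_\alpha+o(1)\}$, Theorem~\ref{thm:main} gives
\[
P\{bW>\chi^2_{mr}(\alpha)\}=1-\Phi(z_\alpha-\beta_n)+o(1),\qquad
\beta_n=\frac{a_n-mr/b}{\sigma_n}.
\]
So $b$ is valid if and only if $\beta_n\to0$. Put $\bar x=d+(m+r)/2=\rho n+1/2$. Then
$\iint(x-\bar x)=0$ and $\iint(x-\bar x)^2=mr(m^2+r^2)/12$. Inserting the identity
\[
\frac1x=\frac1{\bar x}-\frac{x-\bar x}{\bar x^2}+\frac{(x-\bar x)^2}{\bar x^2x}
\]
in \eqref{eq:moments}, we get
$a_n=mr/(\rho n)+\{1+o(1)\}\,mr(m^2+r^2)/(12n^3)+O(mr/n^2)$. Therefore
\[
\beta_n=\{1+o(1)\}\sqrt{\frac{mr}2}\,\frac{b-\rho n}{n}
+\{1+o(1)\}\sqrt{\frac{mr}2}\,\frac{m^2+r^2}{12n^2}+O\Big(\frac{\sqrt{mr}}n\Big).
\]
The first two terms are nonnegative and the last tends to zero.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $m$ and $r$ be fixed and $d\to\infty$. Then $d\cdot W\toD\chi^2_{mr}$. Consequently,
$b$ is valid if and only if $b/d\to1$.
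\end{lemma}

\begin{proof}
For any $\lambda>0$, differentiation in $t$ shows that
\begin{equation}\label{eq:chi}
\int_0^\infty\frac{e^{2ity}-1}{2y}\,mr\,e^{-\lambda y}\dd y
=-\frac{mr}2\log\Big(1-\frac{2it}\lambda\Big),
\end{equation}
which is the logarithm of the characteristic function of $\chi^2_{mr}/\lambda$. With
$K$, $h$ and $k$ as in \eqref{eq:K} and \eqref{eq:hk}, a change of variable gives
\[
K(td)=\int_0^\infty\frac{e^{2ity}-1}{2y}\,h(y/d)\,k(y/d)\dd y .
\]
The factor $h(y/d)$ is bounded and tends to $1$. The factor $k(y/d)$ is at most
$mr\,e^{-y}$ and tends to $mr\,e^{-y}$. By dominated convergence, $K(td)$ tends to
\eqref{eq:chi} with $\lambda=1$.
\end{proof}

\section{Theorem \ref{thm:bart}}\label{app:bart}

Part (i) is Lemma~\ref{lem:large} with $b=\rho n$. In part (ii), if $n-p\to\infty$, then
$d\to\infty$ and $\rho n/d\to1$, so Lemma~\ref{lem:fixed} applies.

Otherwise $d$ is constant along a subsequence, and so is the rejection probability. It
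remains to show that this probability differs from $\alpha$ when $mr\ne2$, and that the
approximation is exact when $mr=2$. With $S(y)=\sinh(y)/y$, formula \eqref{eq:hk}
becomes
\[
h(y)k(y)=mr\,e^{-\rho ny}\,G(y),\qquad G(y)=\frac{S(my/2)\,S(ry/2)}{S(y/2)\,S(y)} .
\]
If $mr=2$, then $G=1$, and $\rho nW\sim\chi^2_2$ by \eqref{eq:K} and \eqref{eq:chi}.

Since $S$ is strictly increasing, $G>1$ if $mr>2$, and $G<1$ if $mr=1$. In these cases
$mr\,e^{-\rho ny}|G(y)-1|/(2y)$ is positive and integrable on $(0,\infty)$. Let $J$ be a
compound Poisson variable with this intensity for jumps of size $2y$. Comparing
\eqref{eq:K} with \eqref{eq:chi} gives, with independent summands,
\[
W\overset{D}{=}\frac{\chi^2_{mr}}{\rho n}+J\quad(mr>2),\qquad\qquad
\frac{\chi^2_{1}}{\rho n}\overset{D}{=}W+J\quad(mr=1).
\]
As $J$ is nonnegative and unbounded, adding it strictly increases every upper tail
probability that is less than $1$. So the rejection probability is above $\alpha$ in the
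first case and below $\alpha$ in the second. \qed

\section{Theorem \ref{thm:main}}\label{app:main}

\subsection{Proof of Theorem \ref{thm:main}}

We start from an exact formula, proved in Section~\ref{app:exact}. For all real $t$,
\begin{equation}\label{eq:K}
\E e^{itW}=e^{K(t)},\qquad
K(t)=\int_0^\infty\frac{e^{2ity}-1}{2y}\,h(y)\,k(y)\dd y,
\end{equation}
where
\begin{equation}\label{eq:hk}
h(y)=\frac{y}{e^y-1}\cdot\frac{2y}{1-e^{-2y}},\qquad
k(y)=\iint e^{-xy}=\frac{e^{-dy}(1-e^{-my})(1-e^{-ry})}{y^2}.
\end{equation}
In this section the constants in $O(\cdot)$ are absolute.

\paragraph{Step 1} (the constants are moments of $k$).
For any smooth function $g$ on $(0,\infty)$,
\[
g(d+m+r)-g(d+m)-g(d+r)+g(d)=\iint g''(x).
\]
Collect the logarithms in the definitions of $\mu_n$ and $\sigma_n^2$. This shows that
the left side equals $a_n$ for $g(x)=(x-\frac12)\log x$, and equals $\sigma_n^2$ for
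$g(x)=-2\log x$. Since $\int_0^\infty y^jk(y)\dd y=j!\iint x^{-j-1}$, we obtain
\begin{equation}\label{eq:moments}
\begin{aligned}
a_n&=\iint\Big(\frac1x+\frac1{2x^2}\Big)=\int_0^\infty\Big(1+\frac y2\Big)k(y)\dd y,\\
\sigma_n^2&=\iint\frac2{x^2}=2\int_0^\infty y\,k(y)\dd y .
\end{aligned}
\end{equation}
Moreover, $y^2k(y)\le e^{-dy}$ and $\iint2x^{-3}\le\sigma_n^2/d$, so
\begin{equation}\label{eq:second}
\int_0^\infty y^2k(y)\dd y\le\frac{\min\{1,\sigma_n^2\}}{d}.
\end{equation}

\paragraph{Step 2} (one Taylor expansion).
The function $h$ is bounded on $(0,\infty)$, and near $0$ its two factors are
$1-y/2+O(y^2)$ and $1+y+O(y^2)$. Hence, for all $y>0$,
\[
h(y)=1+\frac y2+O(y^2),\qquad h(y)=1+O(y),\qquad h(y)=O(1).
\]
Also $(e^{2ity}-1)/(2y)=it-t^2y+O(|t|^3y^2)$. Multiply these three terms by the three
forms of $h$, in order. As $t^2\le|t|+|t|^3$, the result is
\[
\frac{e^{2ity}-1}{2y}\,h(y)=it\Big(1+\frac y2\Big)-t^2y+O\{(|t|+|t|^3)\,y^2\}.
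\]
Integrating against $k$ and using \eqref{eq:moments} and \eqref{eq:second} gives
\[
K(t)=ita_n-\frac{\sigma_n^2t^2}{2}+O\Big(\frac{|t|+\sigma_n^2|t|^3}{d}\Big).
\]
With $t=s/\sigma_n$, we conclude that for all real $s$ and all $(n,p,m,r)$,
\begin{equation}\label{eq:key}
\E e^{isT_1}=\exp\Big\{-\frac{s^2}2+O\Big(\frac{|s|+|s|^3}{d\sigma_n}\Big)\Big\}.
\end{equation}

\paragraph{Step 3} (the error vanishes).
By hypothesis, $mr\to\infty$ and $d+\min\{m,r\}\to\infty$. Thus $dm\to\infty$ and
$dr\to\infty$ as well. By Bernoulli's inequality,
\[
e^{d^2\sigma_n^2/2}=\Big\{1+\frac{mr}{d(d+m+r)}\Big\}^{d^2}
\ge\frac{dmr}{d+m+r}=\Big(\frac1{mr}+\frac1{dr}+\frac1{dm}\Big)^{-1}\to\infty .
\]
So $d\sigma_n\to\infty$, and \eqref{eq:key} gives $\E e^{isT_1}\to e^{-s^2/2}$ for every
$s$. L\'evy's continuity theorem completes the proof. \qed

\subsection{Lemmas for Theorem \ref{thm:main}}\label{app:exact}

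Both lemmas are classical identities and involve no estimates. We include their proofs
for completeness.

\begin{lemma}\label{lem:beta}
Under $H_0$, $e^{-W}=V_1\cdots V_m$, where the $V_j$ are independent and
$V_j\sim\mathrm{beta}\{(n-p-j+1)/2,\,r/2\}$.
\end{lemma}

\begin{proof}
Let the $r$ columns of $Q_1$ be an orthonormal basis for the range of
$X(X\T X)^{-1}C\T$. Let the $n-p$ columns of $Q_2$ be one for the orthogonal complement
of the range of $X$. Then $S_X=Y\T Q_1Q_1\T Y$ and $S_E=Y\T Q_2Q_2\T Y$. Put
$Z_l=Q_l\T Y\Sigma^{-1/2}$, and stack $Z_1$ on top of $Z_2$ to form $Z$. The entries of
$Z$ are independent normal variables of variance one, and
\begin{equation}\label{eq:canon}
e^{-W}=\frac{\det(Z_2\T Z_2)}{\det(Z\T Z)},\qquad
\E Z_2=\mathbf 0,\qquad(\E Z_1)\T(\E Z_1)=\Omega .
\end{equation}
Let $z_j$ be the $j$th column of $Z$. Let $\mathcal H_j$ be the span of
$z_1,\ldots,z_{j-1}$, and $\mathcal F$ the span of the first $r$ coordinate vectors. A
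Gram determinant is the product of the squared distances from each column to the span
of the preceding ones. Hence $e^{-W}=\prod_jV_j$ with
\[
V_j=\dist(z_j,\mathcal H_j+\mathcal F)^2/\dist(z_j,\mathcal H_j)^2 .
\]
The nested spaces $\mathcal H_j\subset\mathcal H_j+\mathcal F$ in $\mathbb R^{n-p+r}$
have dimensions $j-1$ and $r+j-1$ almost surely. Under $H_0$ we have $\E z_j=\mathbf 0$.
So, given $z_1,\ldots,z_{j-1}$, we can write $V_j=U/(U+U')$ with independent
$U\sim\chi^2_{n-p-j+1}$ and $U'\sim\chi^2_r$. This is the stated beta law. It does not
depend on the conditioning, which proves independence.
\end{proof}

\begin{lemma}\label{lem:cf}
Under $H_0$, formula \eqref{eq:K} holds.
\end{lemma}

\begin{proof}
We use Gauss's formula for $\psi=\Gamma'/\Gamma$ \citep[\S12.3]{ww}:
\[
\psi(z)=\int_0^\infty\Big(\frac{e^{-w}}{w}-\frac{e^{-zw}}{1-e^{-w}}\Big)\dd w,
\qquad\operatorname{Re}z>0 .
\]
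If $V\sim\mathrm{beta}(\nu/2,r/2)$, then $\E V^{-it}$ is a constant multiple of
$\Gamma(\frac\nu2-it)/\Gamma(\frac{\nu+r}2-it)$. With $w=2y$, its logarithmic derivative
in $t$ is
\[
i\psi\Big(\frac{\nu+r}2-it\Big)-i\psi\Big(\frac\nu2-it\Big)
=2i\int_0^\infty e^{2ity}\,e^{-\nu y}\,\frac{1-e^{-ry}}{1-e^{-2y}}\dd y .
\]
Sum over $\nu=d+1,\ldots,d+m$, using $\sum_\nu e^{-\nu y}=e^{-dy}(1-e^{-my})/(e^y-1)$.
By Lemma~\ref{lem:beta}, the logarithmic derivative of $\E e^{itW}$ is
$i\int_0^\infty e^{2ity}h(y)k(y)\dd y$. Since $hk$ is integrable, we may integrate from
$0$ to $t$ under the integral sign, which gives \eqref{eq:K}.
\end{proof}

\section{Theorem \ref{thm:power}}\label{app:power}

Multiplying $Z$ in \eqref{eq:canon} on the right by an orthogonal matrix does not change
$W$. We may therefore assume that
$\Omega=n\diag(\delta_1,\ldots,\delta_{m_0},0,\ldots,0)$, so that $\E z_j=\mathbf 0$ for
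$j>m_0$. Write $W=W'+W''$, where
\[
W'=-\sum_{j\le m_0}\log V_j,\qquad W''=-\sum_{j>m_0}\log V_j .
\]
The conditioning argument of Lemma~\ref{lem:beta} still applies for $j>m_0$. Hence $W''$
has the same law as under $H_0$.

Next, $e^{-W'}$ is the ratio of the determinants of the leading $m_0\times m_0$ blocks
of $Z_2\T Z_2/n$ and $Z\T Z/n$. The entries of these blocks have variance $O(1/n)$. By
\eqref{eq:canon} and Chebyshev's inequality, the blocks converge in probability to
\[
(1-\rho_p)I_{m_0}\qquad\text{and}\qquad
(1+\rho_r-\rho_p)I_{m_0}+\diag(\delta_1,\ldots,\delta_{m_0}).
\]
Thus $W'\to\kappa+\theta$ in probability, where
$\kappa=m_0\log\{(1+\rho_r-\rho_p)/(1-\rho_p)\}$. Under $H_0$ the same computation gives
$W'\to\kappa$, so Theorem~\ref{thm:main} yields
$W''+\kappa-a_n\toD\mathcal N(0,\sigma^2)$. This last limit also holds under the
alternative. Slutsky's theorem then gives $T_1\toD\mathcal N(\theta/\sigma,1)$. \qed

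\section{Proposition \ref{prop:rate}}\label{app:rate}

Esseen's inequality \citep[Chapter V, Theorem 2]{petrov} states that, for an absolute
constant $c_1$ and every $\tau>0$,
\[
\sup_z|P(T_1\le z)-\Phi(z)|
\le c_1\int_{-\tau}^{\tau}\frac{|\E e^{isT_1}-e^{-s^2/2}|}{|s|}\dd s+\frac{c_1}\tau .
\]
By \eqref{eq:key}, $\E e^{isT_1}=e^{-s^2/2+R(s)}$ with $|R(s)|\le\varepsilon|s|(1+s^2)$,
where $\varepsilon=c_2/(d\sigma_n)$ and $c_2$ is absolute. Take
$\tau=1/(4\varepsilon)$. For $|s|\le\tau$ we have $|R(s)|\le(1+s^2)/4$, and the
inequality $|e^R-1|\le|R|e^{|R|}$ gives
\[
|\E e^{isT_1}-e^{-s^2/2}|\le\varepsilon|s|(1+s^2)\,e^{(1-s^2)/4}.
\]
Both terms in Esseen's inequality are therefore $O(\varepsilon)$. \qed

\end{document}
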